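# Minimal Pinning Forces and Avalanche Scaling in Driven Interface Depinning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the stationary distribution of the minimal pinning force in Sneppen's one-dimensional interface model. Its density at every force $f$ below threshold is of order $1/\xi_\perp(f)$, where $\xi_\perp$ is the transverse correlation length of directed percolation. We also show that the avalanche passing a typical site reaches it from a distance of order $\xi_\parallel$, and has size and duration of order $\xi_\parallel\xi_\perp$. The proofs use no scaling ansatz and do not assume that critical exponents exist. If the percolation exponents exist, it follows that $z_{loc}=1+\nu_\perp/\nu_\parallel$ and that the mean avalanche size diverges with exponent $1+\nu_\perp$.

## I. Introduction

An interface pushed through a random medium stays pinned until the driving force reaches a threshold $F_c$. Near the threshold it advances in avalanches. In a class of (1+1)-dimensional lattice models, the pinned configurations are directed percolation paths of strong pinning sites [1,2]. Sneppen's model [3] has the same pinned configurations, but is driven by always releasing the weakest site on the interface.

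Leschhorn and Tang [4] showed that this interface must pass through certain percolating paths. They conjectured that an avalanche fills one compartment of the percolation cluster, with dimensions $\xi_\parallel\times\xi_\perp$, and inferred the local dynamical exponent $z_{loc}=1+\zeta_c$. From simulations they took the density $P_m$ of the minimal force to vanish linearly at $F_c$. Olami, Procaccia and Zeitak developed related ideas [5]. Maslov and Paczuski [6], and Paczuski, Maslov and Bak [7], combined exact balance equations with a scaling ansatz. Their theory predicts a mean avalanche size of order $(F_c-f)^{-1-\nu_\perp}$.

To our knowledge these predictions have not been proved. Rigorous results for other extremal dynamics include the acceptance profile of invasion percolation [8,9] and the limiting stationary state of the Bak–Sneppen model [10]. For directed bond percolation at criticality, Duminil-Copin, Tassion and Teixeira proved a box-crossing property [11], from which Sakai derived hyperscaling [12].

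Our aim is to prove the compartment picture and the law $P_m\asymp1/\xi_\perp$ for the original model. The difficulty is that successive avalanches are dependent: each starts from the rough interface left by its predecessors. Two alternatives have to be excluded. The interface might develop long slopes along which avalanches run through many compartments. It might also stop many times within one compartment.

Section II states the theorem and expresses $P_m$ as a geometric density. Section III supplies the percolation estimates. Sections IV and V exclude the two alternatives, and Section VI discusses the consequences.

## II. Distribution of the minimal pinning force

The forces $\eta(x,h)$ are independent and uniform on $[0,1]$, with $x$ on a ring of $L$ columns and $h\in\mathbb Z$. A *path* is an integer function on an interval of columns with steps in $\{-1,0,1\}$. An *interface* is a path around the ring. In one time step, the site of the interface $H$ with the smallest force is *selected*, and $H$ is replaced by the lowest interface $\ge H$ that passes strictly above this site. No column rises by more than one. Let $P_m$ be the density of the long-time distribution of the selected force.

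A site is *$f$-open* if $\eta>f$, and a path is $f$-open if all its sites are. The threshold $F_c\in(0,1)$ is the supremum of the $f$ for which the plane $\mathbb Z^2$ contains an infinite $f$-open path.

Following [6,7], an *$f$-avalanche* is the motion from one visited $f$-open interface $H$ to the next one, $H'$. Its *trigger* is the site selected on $H$. Its width $W$ is the number of columns that move, its size is $s=\sum_x(H'-H)(x)$, and its duration $\tau$ is the number of steps. It *passes* the sites with $H(x)\le h<H'(x)$.

The correlation lengths are defined in the plane. Let $\Gamma_f$ be the lowest bi-infinite $f$-open path with nonnegative heights, which is where a flat interface driven by the constant force $f$ stops. For a strip of $n$ columns, let $R_n$ be the greatest height in the last column reached by an $f$-open path from heights $\le1$ in the first. Then $R_{n+n'}$ is stochastically at most the sum of independent copies of $R_n$ and $R_{n'}$. The opening slope of the percolation cone is $\alpha(f)=\inf_n \mathbb ER_n/n$ [13]. We set
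$$\xi_\perp(f)=1+\mathbb E\,\Gamma_f(0),\qquad \xi_\parallel(f)=\xi_\perp(f)/\alpha(f).$$
Section III shows that these agree with finite-size crossing lengths.

Positive constants $c,C$ may change from line to line. They, and the constants implicit in $\asymp$, do not depend on $f$, $L$ or the length scale. Rounding of lengths to integers is suppressed.

**Theorem.** *(A) For every $0<f<F_c$ and all $L\ge L_0(f)$,*
$$P_m(f)\asymp\frac1{\xi_\perp(f)},\qquad \langle s\rangle_f\asymp\left[\int_f^{F_c}\frac{dg}{\xi_\perp(g)}\right]^{-1},\tag{1}$$
*where $\langle s\rangle_f$ is the mean size of an $f$-avalanche. For $F_c<f<1$, $P_m(f)\to0$ as $L\to\infty$.*

*(B) In the stationary state, consider the $f$-avalanche that passes the origin. Let $X$ be the horizontal distance from the origin to its trigger, and let $J=H'(0)$. For each $\delta>0$ there is $\Lambda$ such that, for all $f<F_c$ close enough to $F_c$ and all sufficiently large $L$, the ratios*
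$$\frac X{\xi_\parallel},\qquad\frac J{\xi_\perp},\qquad\frac s{\xi_\parallel\xi_\perp},\qquad\frac\tau{\xi_\parallel\xi_\perp}$$
*lie in $[1/\Lambda,\Lambda]$ with probability at least $1-\delta$.*

We start from the observation of Ref. [4].

**Lemma 1.** *The first $f$-open interface visited at or after $H$ is the lowest $f$-open interface $\ge H$.*

*Proof.* Let $\gamma\ge H$ be $f$-open. Until the moving interface is $f$-open, each selected site has $\eta\le f$ and so is not on $\gamma$. The interface therefore stays $\le\gamma$. ∎

Thus $H'$ is the lowest $f$-open interface $\ge H$ passing above the trigger. By minimality, the columns that move form an arc containing the trigger.

To construct the stationary state, call $h$ a renewal row if all its forces exceed $1/2$ and none in row $h-1$ does. Apply Lemma 1 when a run first touches row $h-1$ from below. It shows that the run visits the flat interface at height $h$.

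Renewal rows occur arbitrarily far up and down. The forces therefore determine a bi-infinite trajectory, which every run eventually joins, and its law is invariant under translations and under $x\to-x$. By the ergodic theorem, time averages are ratios of densities per site. Given that the trajectory visits $H$, and given the forces on and below $H$, the forces above $H$ remain independent and uniform.

Call a site *marked* if it lies on a visited $f$-open interface, and let $\rho(f)$ be the probability that the origin $o$ is marked. Set $\eta(o)=1$ for a moment, and let $T$ be the largest force selected while $o$ is on the interface. The true trajectory agrees with this one unless and until $o$ is selected. Hence, almost surely, $o$ is selected exactly when $\eta(o)<T$, and marked exactly when $\eta(o)>f$ and $T>f$. Since $T$ is independent of $\eta(o)$, the nonincreasing function $D(f)=\mathbb P(T>f)$ satisfies
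$$P_m(f)=\frac{D(f)}{\int_0^1D},\qquad\rho(f)=(1-f)D(f).\tag{2}$$

For an avalanche observable $Z$, let $\langle\!\langle Z\rangle\!\rangle$ be its sum over $f$-avalanches per lattice site. Counting triggers, marked sites and all sites gives
$$\langle\!\langle1\rangle\!\rangle=\int_f^1D,\qquad\langle\!\langle W\rangle\!\rangle=\rho(f),\qquad\langle\!\langle s\rangle\!\rangle=1.\tag{3}$$
Equations (2) and (3) contain the exact "gamma equation" of Ref. [7].

A marked site starts an open path across $L$ columns. So $D(g)\to0$ for $F_c<g<1$, and
$$\mathbb P\bigl(o\text{ is selected and }\eta(o)>F_c\bigr)=\int_{F_c}^1D\longrightarrow0\quad(L\to\infty).\tag{4}$$
The main task is to prove $\rho\asymp1/\xi_\perp$.

## III. Directed percolation and the correlation length

This section takes place in the plane, and "open" means $f$-open. Its estimates apply on the ring to events confined to fewer than $L$ columns.

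We use the Harris–FKG inequality and the square-root trick. The latter says that if a union of $m$ increasing events has probability at least $t$, then one of them has probability at least $1-(1-t)^{1/m}$.

### A. Crossing probabilities

The maximum and the minimum of two open paths are open. We can therefore switch from one path to another when they exchange order.

A *crossing* of a rectangle is an open path in it from its first column to its last. A *climb* goes from its bottom to its top, and a *descent* from its top to its bottom. A *junction* is a rectangle containing both a climb and a descent. In a junction, the start of any crossing is connected to the end of any other. Indeed, if the two do not exchange order, we follow the pointwise median of the two and the climb or descent.

Let $U(n,y)$ and $V(n,y)$ be the probabilities of a climb and of a crossing in a rectangle of $n$ columns and height $y$. The next lemma adapts the argument of Ref. [11] to the present lattice. We write $\psi$ for universal nondecreasing functions $(0,1]\to(0,1]$ with $\psi(t)\to1$ as $t\to1$.

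**Lemma 2.** *If $16\mid n$ and $U(n,6k),V(n,8k)\ge t$, then $V(32n,8k)\ge\psi(t)$ and $U(16n,36k)\ge\psi(t)$.*

*Proof.* We first show that, for $0<b\le u$,
$$U(2n,2u-b)\ge U(n,u)^2\left(1-\sqrt{1-V(2n,2b)}\right).\tag{5}$$
Extend each climb of $(n,2n]\times[0,u]$ by $-1$ before its start and by $u+1$ after its end. Condition on the lowest extended climb $\pi$. Up to the column where the climb ends, the symmetric region $|h|>\pi(x)$ is unexplored.

A crossing of $(0,2n]\times[-b,b]$ must leave this region, and just before doing so it can step onto $\pi$ or $-\pi$. By symmetry and the square-root trick, with probability at least $U(n,u)(1-\sqrt{1-V(2n,2b)})$ there is an open path that stays in $[-b,b]$ for $n$ columns and later reaches $u$.

Require also a climb from $b-u$ to $b$ in the first $n$ columns. Either we can switch from it to that path, or the path itself visits a height below $b-u$. FKG gives (5).

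Next let $E(\ell,b)$ be the event that an open path in the band $[0,b]$ starts at height $0$ in columns $[0,\ell)$, and ends either at height $b$ in $[2\ell,3\ell)$ or in column $3\ell-1$. This event and its left-right mirror image give an open arc from height $0$ in $[0,\ell)$ to height $0$ in $[2\ell,3\ell)$. The upper envelope of successive translated arcs is open, so
$$V(m\ell,b)\ge\mathbb P(E(\ell,b))^{2m}.$$

Take $\ell=n/16$, and classify climbs of height $6k$ by where they start and end. The square-root trick gives $\mathbb P(E(\ell,6k))\ge\psi(t)$ or $U(2\ell,6k)\ge\psi(t)$. In the second case (5) gives $U(4\ell,8k)\ge\psi(t)$, and adding a crossing gives $\mathbb P(E(4\ell,8k))\ge\psi(t)$.

The bound on $V$ follows in both cases. Four applications of (5) with $b=4k$ then give the bound on $U$. ∎

Divide the columns into blocks of length $16n$, and let band $j$ be $[10jk,10jk+8k]$. Call cell $(i,j)$ *good* if band $j$ is crossed over blocks $i$ and $i+1$, and the rectangle in block $i$ spanning bands $j-1,j,j+1$ is a junction. These events are increasing, have bounded range of dependence, and have probability at least $\psi(t)$. Any path of good cells is followed, within distance $Ck$, by an open path.

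There is $q>0$ such that the following holds whenever $t\ge1-2q$:

(∗) *Above any profile of slope at most $1/2$ on the cell lattice there is a bi-infinite path of good cells. Its excess over the profile in a given block exceeds $m$ with probability at most $Ce^{-m}$.*

This is the counting argument of Ref. [14]. Start below the profile, and allow steps $(\pm1,-1)$ as well as upward steps into bad cells. The cells just above the reachable set form a good path. A self-avoiding route that ends $m$ above the profile, with $d$ diagonal steps, has $u\ge m+d/2$ upward steps. Summing $3^{u+d}(1-\psi(t))^{cu}$ over these $u,d$ proves (∗).

### B. Scales below the correlation length

From now on the scales $n$ in $t_n,w_n$ are powers of two, and $f\ge F_c/2$. Put
$$t_n=\max_{k\ge1}\min\{U(n,6k),V(n,8k)\},$$
and let $w_n$ be a maximizing $k$. Since $U$ (where positive) and $V$ are strictly monotone in the height,
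$$U(n,6w_n+6)\le t_n,\qquad V(n,8w_n-8)\le t_n.\tag{6}$$
At fixed height, $U\to1$ and $V\to0$ as $n\to\infty$. Thus $w_n\to\infty$ uniformly in $f\le F_c$. Fix $n_0$ so that $w_n\ge100$ for $n\ge n_0$.

Consider an open path spanning $n$ columns from a given vertical segment of length $w_n$. Its oscillation either reaches $7w_n$ or does not. In either case it realizes one of a bounded number of translates or reflections of the events in (6). We call this the covering observation.

For $f\le F_c$ we have
$$\mathbb ER_n\ge0.\tag{7}$$
Otherwise, by continuity, the mean would be negative at some force below $F_c$. Subadditivity and reflection would then send the upper edge of a cluster to $-\infty$ and its lower edge to $+\infty$, excluding percolation.

The covering observation and (6) give $\mathbb P(R_n\ge-w_n)\le Ct_n$. Independence in disjoint bands gives $\mathbb P(R_n>j(6w_n+7))\le t_n^j$. For small $t_n$ these contradict (7). Hence $t_n\ge t_*$ for a constant $t_*>0$.

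Each $t_n$ is continuous and nonincreasing in $f$. Moreover $t_n(F_c)<1-q$, since otherwise (∗) would give percolation above $F_c$. For $f$ near $F_c$, let $\xi=\xi(f)$ be the largest scale such that $t_n\le1-q$ for all $n_0\le n\le\xi$. Then $\xi\to\infty$ as $f\uparrow F_c$. Until the end of Section V we take $f<F_c$ close to $F_c$.

**Lemma 3.** *There are constants $\mu>0$ and $M_0$ such that, for $n_0\le n\le N\le\xi$:*

*(a) $U(32n,y)\le Ce^{-cy/w_n}$.*

*(b) For $y\ge w_n$, with probability at least $e^{-Cy/w_n}$ no open path spanning $n$ columns starts in a given vertical segment of length $y$.*

*(c) $w_{2n}\le Cw_n$, $\;w_{M_0n}\ge2w_n$, and $w_N\le C(N/n)^{1-\mu}w_n$.*

*(d) If $K\ge2$ and $n\ge K^C$, a rectangle of $n$ columns and height $Kw_n$ is a junction with probability at least $\exp(-K^C)$.*

*Proof.* Part (a) follows from (6), independence in disjoint bands, and $U(2n,2y)\le2U(n,y)$. Part (b) follows from the covering observation and FKG.

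Since $U(2n,6w_{2n})\ge t_*$, part (a) gives $w_{2n}\le Cw_n$. By (b), for large $M_0$,
$$V(M_0n,16w_n)\le(1-c)^{M_0}<t_*,\tag{8}$$
so $w_{M_0n}\ge2w_n$.

A rising chain of boundedly many good cells at a smaller scale gives $\mathbb P(R_n\ge cw_n)\ge c$; for bounded $n$ this is immediate. Parts (a) and (b) with FKG give $\mathbb P(R_n\le-w_n)\ge c$. Also $m_n=\mathbb E(R_n)_+\asymp w_n$. Apply subadditivity and the inequality $(a+b)_+\le a_++b_+-\min(a_+,b_-)$ to obtain
$$m_{2n}\le2m_n-cw_n\le(2-c')m_n.$$
This completes (c).

A rising or falling chain of $cM$ good cells at scale $n/M$ has probability at least $e^{-CM}$. It changes height by $cMw_{n/M}\ge cM^\mu w_n$. Taking $M$ of order $K^{1/\mu}$ proves (d). ∎

If $\xi(f)$ were infinite, (b) would make arbitrarily long segments free of infinite paths with probability at least $c$. For $f<F_c$ this contradicts ergodicity, so $\xi<\infty$.

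### C. Scales above the correlation length

Write $w=w_\xi$ and $\sigma=w/\xi$.

**Lemma 4.** *(a) $U(m\xi,Cmw)\le e^{-m}$ for $m\ge1$.*

*(b) Above any profile of slope at most $c\sigma$ there is a bi-infinite open path with the following property. On a given interval of $\lambda\xi$ columns, $\lambda\ge1$, its excess is at most $mw$ except with probability $C\lambda e^{-cm}$.*

*(c) $\xi_\perp\asymp w$ and $\xi_\parallel\asymp\xi$. Also $w_{\xi(f)}(g)\asymp w$ for $f\le g\le F_c$.*

*(d) For each scale $N>\xi(f)$ there is $g\in(f,F_c)$ with $N\le\xi(g)\le CN$.*

*Proof.* In successive strips of $\xi$ columns, the greatest height reached so far has increments with conditional exponential tails on the scale $w$. This gives (a).

Lemma 3(c) gives $w_{2\xi}\asymp w$, so (b) is (∗) at scale $2\xi$.

Part (b) gives $\xi_\perp\le Cw$ and $\alpha\ge c\sigma$. Lemma 3(b) gives $\xi_\perp\ge cw$, and $\alpha\le\mathbb ER_\xi/\xi\le C\sigma$. For $k=w_{\xi(f)}(g)$, both $U(\xi,6k)$ and $V(\xi,8k)$ are at least $t_*$ at force $f$, by monotonicity. Lemma 3(a) and (8) then give $k\asymp w$.

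For (d), choose $g$ with $\max_{n_0\le n\le N}t_n(g)=1-q$, attained at $n=m$. Then $\xi(g)\ge N$. Comparing (∗) at scale $m$ with Lemma 3(b) at scale $\xi(g)$ gives $w_{\xi(g)}(g)\le Cw_m(g)$. By Lemma 3(c), $\xi(g)\le Cm$. ∎

## IV. Causal events: large avalanches

We show that an unusually large avalanche forces an even more unusual one at a higher force. Repeating this step eventually exceeds what the ring allows.

**Lemma 5.** *There is $a>0$ with the following property. Let $n=\lambda\xi$ with $\lambda$ large. Except with probability $C\lambda^{-1/4}$, there are open paths $\beta_0,\beta_1$ on $[-n,n]$ such that:*

*(i) $\beta_0(0)\le0$ and $\beta_0(\pm n)\ge a\lambda w$;*

*(ii) $\beta_1(0)\le2\lambda^{7/8}w$, and $\beta_1$ lies strictly above every open path $\gamma$ on $[-n,n]$ with $\gamma(0)\le0$.*

*Proof.* Put $Y=\lambda^{1/4}w$. Lemma 4(b), with the profile $c\sigma|x|-Y$, gives $\beta_0$. It also gives a crossing of $[-n,n]\times[jY,(j+1)Y)$ for every $|j|\le\lambda$. Call these crossings *rails*.

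Cut $(0,n]$ into $\lambda^{1/2}$ equal strips. Let $\Phi_i(y)$ be the greatest height reached in the last column of strip $i$ from heights $\le y+1$ in its first column. Define
$$z_0=0,\quad z_i=\Phi_i(z_{i-1}),\qquad y_0=\lambda^{7/8}w,\quad y_i=\Phi_i(y_{i-1})-2Y.$$
Each sequence is a random walk, and the two step laws differ only by the shift $2Y$. By Lemma 4(a,b), the steps have second moment at most $C\lambda w^2$.

By Kolmogorov's inequality, both walks stay within $y_0/4$ of their means except with probability $C\lambda^{3/2}/\lambda^{7/4}$. The total shift is only $2\lambda^{3/4}w$. Hence $y_i-z_i\ge y_0/4$ and $|y_i|\le C\lambda w$ for all $i$. By Lemma 4(a), outside a further negligible event, every $\gamma$ in (ii) stays below $z_{i-1}+C\lambda^{1/2}w<y_{i-1}$ in strip $i$.

Start $\beta_1$ on the rail of the first band above $y_0$. Suppose it enters strip $i$ on a rail lying entirely above $y_{i-1}$. If this rail also lies above $y_i$, follow it. Otherwise take its maximum with a path attaining $\Phi_i(y_{i-1})$, and then the minimum with the rail of the first band above $y_i$. The result starts on the old rail, ends on the new one, and stays above $y_{i-1}$.

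The same construction on $[-n,0)$, from the same initial rail, completes $\beta_1$. ∎

**Proposition 6.** *For large $\lambda$ and $L\ge4\lambda\xi$,*
$$\mathbb P(X>\lambda\xi\ \text{ or }\ J>\lambda w)\le C\lambda^{-1/4}.$$

*Proof.* Let $A$ be the event that $H'(n)$ or $H'(-n)$ exceeds $a\lambda w$. Suppose that $A$ fails and the paths of Lemma 5 exist.

Replacing $H'$ by $\min(H',\beta_1)$ on $[-n,n]$ gives an open interface $\ge H$ passing above the trigger. By minimality,
$$J\le2\lambda^{7/8}w.\tag{9}$$
If the trigger were outside $[-n,n]$, we could similarly use $\max(H,\min(H',\beta_0))$, contradicting $H'(0)>0$. So $X\le n$, and it remains to bound $\mathbb P(A)$.

By Lemma 4(d), choose $f=g_0<g_1<\cdots$ with $M\le\xi(g_{k+1})/\xi(g_k)\le CM$. A subscript $k$ will refer to the force $g_k$, and $v_k=\sigma_k\xi_k$ denotes the corresponding value of $w$. Lemmas 3(c) and 4(c) give
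$$\sigma_{k+1}\le CM^{-\mu}\sigma_k,\qquad v_{k+1}\le CMv_k.$$
Fix $M$ large, and then take $\lambda$ large. Set $\lambda_k=2^k\lambda$ and $n_k=\lambda_k\xi_k$, and define $A_k$ accordingly. Let $r$ be the last index with $n_r\le L/4$.

The avalanches passing the origin are nested, so $H'_{k+1}\ge H'_k$. Suppose that $A_k$ holds and $A_{k+1}$ fails, where $k<r$. Outside the exceptional event of Lemma 5, (9) gives $J_{k+1}\le a\lambda_kv_k/2$. The $g_{k+1}$-open interface $H'_{k+1}$ then traverses a fixed band of height $a\sigma_kn_k/2$ within $n_k$ columns. Since $\sigma_k/\sigma_{k+1}$ is large, Lemma 4(a) bounds the probability of this by $Ce^{-c\lambda_k}$. Thus
$$\mathbb P(A_k\setminus A_{k+1})\le C\lambda_k^{-1/4}.$$

For the last index we use a crude bound. At any force with $L/\xi$ large, $H'\le C\sigma L$ everywhere, except with probability $Ce^{-cL/\xi}$. Indeed, Lemma 4(a) bounds $H$ in this way. Apply Lemma 4(b) to four tent-shaped profiles above that bound, each spanning half the ring, with peaks spaced by $L/4$. The upper envelope of the resulting paths is an open interface strictly above $H$, of height at most $C\sigma L$.

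On $A_r$ we have $\max H'_r\ge c\sigma_rL$, because $L\le CMn_r$. Choose a fixed $j$ such that $\sigma_{r+j}/\sigma_r$ is small enough. Then $H'_{r+j}\ge H'_r$ violates the crude bound, so $\mathbb P(A_r)\le Ce^{-c\lambda_r}$. Summing over $k$ proves the proposition. ∎

The site $(0,J)$ is marked, so
$$\mathbb P(J\le y)\le\rho y.\tag{10}$$
Proposition 6 with a fixed large $\lambda$ therefore gives, for $L\ge C\xi$,
$$\rho\ge c/w.\tag{11}$$

## V. Spatial correlations and small avalanches

For the reverse inequality we show that avalanches much narrower than $\xi$ account for only a small fraction of $\rho=\langle\!\langle W\rangle\!\rangle$. Throughout this section $L$ is large, depending on $f$.

### A. Separating local from global dynamics

For a rectangle $B$, let $\mathcal M(B)$ be the event that it contains a marked site.

**Lemma 7.** *Let $C\le n\le\xi$, $y\ge w_n$ and $B=[-4n,4n]\times[-y,y]$. For any event $E$ determined by the forces in $B$,*
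$$\mathbb P(E\cap\mathcal M(B))\le C\rho y\,\mathbb P(E).$$

*Proof.* Let $H_B$ be the first visited interface meeting $B$. It depends only on forces outside $B$, and in the columns of $B$ it lies on or below the bottom row. By Lemma 1 and the slope constraint, $\mathcal M(B)$ occurs exactly when some open interface $\ge H_B$ meets $B$. So $\mathcal M(B)$ is increasing in the forces inside $B$.

Let $\mathcal M^*(B)$ be the event that $\mathcal M(B)$ occurs after these forces are set to $1$. It contains $\mathcal M(B)$, increases with $B$, and is independent of $E$. It suffices to prove $Z\le C\rho$, where
$$Z=\sup_{n,y}\mathbb P(\mathcal M^*(B))/y\le1$$
and $n,y$ range as in the statement.

For $y\ge cw$, (11) bounds the ratio by $C\rho$. Otherwise we may enlarge $n$ until $y\asymp w_n$, keeping $2n\le\xi$. Let $B'$ and $B''$ have columns $[-8n,8n]$ and half-heights $Ky$ and $K'y$, with large constants $K$ and $K'\ge2K$.

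On $\mathcal M^*(B)$ there is an interface $\gamma\ge H_{B'}$ that meets $B$ and is open outside $B$. Suppose it leaves $|h|\le Ky$ within the columns of $B'$. Then $B'$ contains a climb or descent between the levels $|h|=y+1$ and $|h|=Ky$. This has probability at most $Ce^{-cK}$ and is independent of $\mathcal M^*(B')$.

The existence of such a $\gamma$ that does not leave is increasing in the forces of $B'$, given those outside. Require in addition a crossing of $B'$, and that the parts of $B'$ to the left and right of $B$ be junctions. By FKG and Lemmas 2 and 3(d), this costs a constant factor $C_K$. We can then reroute $\gamma$ along the crossing. The new interface is open, meets $B'$, and is still $\ge H_{B'}$. Hence
$$\mathbb P(\mathcal M^*(B))\le C_K\,\mathbb P(\mathcal M(B'))+CKe^{-cK}yZ.$$

On $\mathcal M(B')$, a visited open interface either crosses $B''$, marking a site in each of its columns, or travels between $|h|=Ky$ and $|h|=K'y$. Markov's inequality and the same independence give
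$$\mathbb P(\mathcal M(B'))\le CK'\rho y+CK'e^{-cK'}yZ.$$
Choosing first $K$ and then $K'$ large yields $Z\le C\rho+Z/2$. ∎

### B. Local differences between $f$ and $F_c$

Let $K$ be a large even integer and $y=Kw_n$. Define
$$\mathcal T=[-4n,4n]\times[-y,y],\qquad\mathcal R=[-2n,2n]\times[-2y,2y].$$
A *gate* occurs if $\mathcal T$ has an $f$-open crossing but $\mathcal R$ has no $F_c$-open crossing. Let $\theta$ be its probability.

**Lemma 8.** *If $K^C\le n\le c\xi$, then $\theta\le\exp(K^C)(n/\xi)^\mu$.*

*Proof.* We show that gates raise the edge of the cluster, whose total rise over $\xi$ columns is at most of order $w$.

Take $N=\lfloor\xi/(8n+1)\rfloor$ consecutive blocks of $8n+1$ columns. In the medium $\omega_j$, use the threshold $F_c$ in the central $4n+1$ columns of the first $j$ blocks, and $f$ elsewhere. Define $R(\omega_j)$ in the same way as $R_n$. By (7) and Lemma 3(a),
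$$\sum_{j=1}^N\mathbb E[R(\omega_{j-1})-R(\omega_j)]\le Cw.\tag{12}$$
Every term is nonnegative.

Center the coordinates on block $j$, where $1<j<N$. Let $\mathcal T_-$ and $\mathcal T_+$ be the parts of $\mathcal T$ to the left and right of $\mathcal R$. Let $Z_+$ count the heights $b$ such that:

- some open path crosses $\mathcal T_+$ and continues to a height $\ge b$ in the last column;
- no open path from a height $\le-y/2$ in column $4n+1$ reaches a height $\ge b$ in the last column.

Define $Z_-$ by rotation through $180^\circ$. It counts the heights $a$ such that some open path from a height $\le a$ in the first column crosses $\mathcal T_-$, while none reaches a height $\ge y/2$ in column $-4n-1$.

*Step 1: $\mathbb EZ_\pm\ge y/4$ for at least half of the blocks.* Let $P$ be the strip containing $\mathcal T_+$, and $Q$ the medium to its right. Put $\Delta=\mathbb ER(PQ)-\mathbb ER(Q)$.

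Build $\omega_0$ from right to left by adding the three strips of each block in turn. Each addition raises the mean of $R$ by at most $Cw_n$, and the final mean is nonnegative. So $\Delta\ge-C'w_n$ for all but $N/8$ blocks.

Let $\Psi$ be the greatest height reached through $Q$ from heights $\le-y/2$, so that $\mathbb E\Psi=\mathbb ER(Q)-y/2-1$. Let $G$ be the event that $P$ has no climb from $1$ to $y$ or from $-y$ to $-y/2$. On $G$, a path from a height $\le1$ either crosses $\mathcal T_+$ or enters $Q$ at a height $\le-y/2$. Hence $Z_+\ge(R(PQ)-\Psi)\mathbf 1_G$.

Given the forces in $P$, the mean of $R(PQ)-\Psi$ is at most $R(P)+y/2+1$. For the blocks just described and large $K$, Lemma 3(a) gives
$$\mathbb EZ_+\ge\Delta+\frac y2-\mathbb E\Bigl[\Bigl(R(P)_++\frac y2+1\Bigr)\mathbf 1_{G^c}\Bigr]\ge\frac y4.$$
The same argument in the rotated medium $\omega_N$ treats $Z_-$.

*Step 2: the effect of a gate.* Let $E$ be the event that a gate occurs, that $\mathcal T_\pm$ are junctions, and that the block has no $f$-open climb from $y+1$ to $2y$ or from $-2y$ to $-y-1$.

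On $E$, take any $a$ and $b$ counted by $Z_-$ and $Z_+$. In $\omega_{j-1}$, the junctions and the crossing of $\mathcal T$ connect heights $\le a$ to heights $\ge b$. In $\omega_j$ there is no such connection. A path from a height $\le a$ stays below $2y$ in the block and cannot cross $\mathcal R$. It must therefore drop below $-2y$, after which it leaves the block too low to reach $b$.

Given the forces in $\mathcal T$ and outside the block, the gate and the two prohibitions on climbs are decreasing in the remaining forces. Given the forces outside $\mathcal T_\pm$, the gate, the junction events and $Z_\pm$ are increasing. The conditional means of the gate indicator, $Z_-$ and $Z_+$ depend on disjoint sets of columns. Two applications of FKG, with Lemma 3(d), now give
$$\mathbb E[Z_-Z_+\mathbf 1_E]\ge\exp(-K^C)\,\theta\;\mathbb EZ_-\,\mathbb EZ_+.$$

Finally, translate the construction vertically by $h$. For fixed $a$, at most $Cy$ values of $h$ can work, because the top reached from heights $\le a$ in column $-4n-1$ must lie in $[h-y-1,h+y/2)$. Fix $a=1$, sum over $h$ and $b$, and use translation invariance:
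$$\mathbb E[R(\omega_{j-1})-R(\omega_j)]\ge\frac cy\,\mathbb E[Z_-Z_+\mathbf 1_E].$$
With Step 1 and (12), this gives $\theta\le\exp(K^C)\,w/(Nw_n)$. Lemma 3(c) finishes the proof. ∎

### C. The density of small avalanches

Given $H$ and the trigger, $H'$ is a decreasing function of the unexplored forces above $H$. Apply FKG with Lemma 3(b), prohibiting only paths strictly above $H$. For the conditional probabilities we obtain
$$\mathbb P\bigl(H'(x)-H(x)>w_n\bigr)\ge c\,\mathbb P(\text{columns }x,\dots,x+n-1\text{ all move}).\tag{13}$$
The mirror statement also holds. Summing over $x$ and using $\langle\!\langle s\rangle\!\rangle=1$ gives
$$\langle\!\langle(W-n)_+\rangle\!\rangle\le C/w_n\qquad(n_0\le n\le\xi).\tag{14}$$

**Lemma 9.** *Under the conditions of Lemma 8,*
$$n\,\langle\!\langle\mathbf 1_{W\ge4n}\rangle\!\rangle\le\rho\left[\exp(K^C)(n/\xi)^\mu+Ce^{-cK}\right]+o(1)\qquad(L\to\infty).$$

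*Proof.* Count the avalanches with $W\ge4n$ whose trigger lies in $(-n,n)\times[0,w_n)$. Their expected number, divided by $w_n$, bounds the left side. Each moves every column of at least one of the *side strips* $[-2n,-n]$ and $[n,2n]$.

*Interfaces that leave $\mathcal T$.* Suppose that $\max_{|x|\le4n}|H(x)|$ lies in $(K'w_n,2K'w_n]$, where $K'\in\{K,2K,4K,\dots\}$. By (13), at the cost of a constant factor in expectation, we may count only avalanches that raise column $n$ or $-n$ by more than $w_n$. There are at most $CK'$ of these.

If there is one, the rectangle $[-4n,4n]\times[-2K'w_n,2K'w_n]$ contains a marked site and an open path between $|h|=w_n$ and $|h|=K'w_n$. Lemmas 3(a) and 7 bound the expected count by $CK'^2e^{-cK'}\rho w_n$. Summing over $K'$ gives the second term.

*Interfaces that cross $\mathcal T$.* Prohibit open crossings of the two side strips that lie in $\mathcal R$ strictly above $H$. By FKG and Lemma 3(b), this costs a factor at most $e^{CK}$. An avalanche that is still counted lifts the interface above $2y$ somewhere in a side strip. No later interface crosses $\mathcal T$, so there is at most one such avalanche.

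By (4), we may assume that no $F_c$-open site of $\mathcal R$ is ever selected. We claim that the avalanche then forces the following local event $E$:

*There is an $f$-open crossing $\gamma$ of $\mathcal T$ such that every $F_c$-open crossing of $\mathcal R$ lies strictly below $\gamma$ throughout at least one side strip.*

Take $\gamma=H$. Suppose an $F_c$-open crossing $\beta$ is $\ge H$ at columns $x_1$ and $x_2$, one in each side strip. Replace $H$ by $\min(H,\beta)$ between these columns. The trajectory up to $H$ stays on or below this modified interface, since every earlier selected site lies strictly below $H$ and is not on $\beta$. Hence $\beta\ge H$ on $[x_1,x_2]$. The trigger is not on $\beta$ either, so $\beta$ passes strictly above it.

The prohibition also makes $\beta\le H$ at some column of each side strip. Using $\max(H,\beta)$ between those columns, and $H$ elsewhere, gives an $f$-open interface passing above the trigger. This forces $W<4n$, a contradiction, and proves the claim.

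If $E$ holds, it holds with $\gamma$ equal to the highest $f$-open crossing of $\mathcal T$. Condition on this crossing and on the forces on or above it. Then $E$ is decreasing in the remaining forces. At a further cost $e^{CK}$, prohibit open crossings of the side strips in $\mathcal R$ strictly below $\gamma$. Now $\mathcal R$ has no $F_c$-open crossing, so $\mathbb P(E)\le e^{CK}\theta$.

By Lemma 7, the expected count in this case is at most $e^{CK}\theta\rho w_n+o(1)$. Lemma 8 gives the first term. ∎

To sum over scales, write $n=2^i=2^{-j}\xi$. Take $K$ of order $\min(i,j)^b$, with $b>0$ so small that $K^C=O(\sqrt{\min(i,j)})$. The sum of the brackets in Lemma 9 over the scales with $i,j\ge I$ tends to zero as $I\to\infty$, uniformly in $\xi$. With $n_1=2^I$ and $n_2=2^{-I}\xi$,
$$\min(W,8n_2)\le4n_1+\sum_{n_1\le n\le n_2}4n\,\mathbf 1_{W\ge4n},$$
where $n$ runs over powers of two. By (2)–(4) and monotonicity of $D$, we also have $\langle\!\langle1\rangle\!\rangle\le C(F_c-f)\rho+o(1)$. The $o(1)$ terms are negligible by (11).

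Consequently, for every $\delta>0$ there is $\epsilon>0$ such that, for $f$ close enough to $F_c$ and $L$ large,
$$\langle\!\langle\min(W,\epsilon\xi)\rangle\!\rangle\le\delta\rho.\tag{15}$$
Take $\delta=1/2$ and add (14) at $n=\epsilon\xi$. This gives $\rho\le\rho/2+C/w$, and with (11),
$$\rho\asymp1/w\asymp1/\xi_\perp.\tag{16}$$

### D. Proof of the theorem

Equations (2) and (16) give $D\asymp1/\xi_\perp$ near $F_c$. This extends to all $0<f<F_c$ because $D\le1$ is nonincreasing and $\xi_\perp\ge1$ is nondecreasing. It follows that $\int_0^1D\asymp1$, which proves the estimate for $P_m$.

By (3), $\langle s\rangle_f=1/\int_f^1D$. Equation (4), Fatou's lemma and its reverse for bounded functions give the second estimate in (1). The limit $D\to0$ above $F_c$ was shown in Section II. This proves (A).

For (B), we use the following observation. If a translation-invariant random set of sites has density $p$, then avalanches with more than half their sites in that set pass a fraction at most $2p$ of all sites.

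Proposition 6 bounds $X$ and $J$ from above. Define $X$ and $J$ at every site by translation. An avalanche passes at most $3\lambda^2\xi w$ sites with $X\le\lambda\xi$ and $J\le\lambda w$. The observation then gives
$$\mathbb P(s>6\lambda^2\xi w)\le C\lambda^{-1/4}.\tag{17}$$
Since $\tau\le s$, all four upper bounds hold.

The lower bound on $J$ follows from (10) and (16). For $X$, counting sites gives
$$\mathbb P(X\le\epsilon\xi/3,\ J\le\lambda w)\le\lambda w\,\langle\!\langle\min(W,\epsilon\xi)\rangle\!\rangle,$$
which is small by (15) if we choose first $\lambda$ and then $\epsilon$. For $s$, we use $W\ge X$ and $\langle\!\langle W\rangle\!\rangle=\rho$ to get
$$\mathbb P(s\le\epsilon'\xi w,\ X>\epsilon\xi/3)\le\epsilon'\xi w\,\frac{3\rho}{\epsilon\xi}\le C\epsilon'/\epsilon.$$

Finally, apply (17) at one fixed force. It shows that the single step passing the origin passes at most $\Lambda'$ sites, except with a probability that tends to zero as $\Lambda'\to\infty$, for $L$ large. By the observation above, $\tau\ge s/(2\Lambda')$ with probability close to one. This proves (B). ∎

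## VI. Conclusions and summary

We have shown that the stationary Sneppen interface stops at force $f$ about once per height $\xi_\perp(f)$ in each column. This fixes the distribution of the minimal force and the mean avalanche size up to constants. The avalanches that carry most of the growth have the dimensions proposed in Ref. [4]. By Lemma 4(c), their duration is of order $\ell\,w_\ell(F_c)$, where $\ell\asymp\xi_\parallel$ and $w_\ell(F_c)$ is the transverse scale of critical directed percolation at length $\ell$.

Suppose now that $\xi_\perp$ and $\xi_\parallel$ diverge with exponents $\nu_\perp$ and $\nu_\parallel$. Taking $L\to\infty$ first, the theorem gives
$$P_m(f)=(F_c-f)^{\nu_\perp+o(1)},\qquad\langle s\rangle_f=(F_c-f)^{-1-\nu_\perp+o(1)},\qquad z_{loc}=1+\frac{\nu_\perp}{\nu_\parallel}.$$
The second relation is the prediction of Refs. [6,7]. The linear law for $P_m$ used in Ref. [4] can hold only if $\nu_\perp=1$, whereas series estimates give $\nu_\perp\simeq1.097$ and $\nu_\parallel\simeq1.734$ [15].

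Part (B) and Markov's inequality also show that the fraction of $f$-avalanches with $s\ge c\,\xi_\parallel\xi_\perp$ is of order $\langle s\rangle_f/(\xi_\parallel\xi_\perp)$. If the size distribution has the scaling form $s^{-\kappa}\Phi(s/\xi_\parallel\xi_\perp)$, this forces
$$\kappa=1+\frac{\nu_\parallel-1}{\nu_\parallel+\nu_\perp}\simeq1.26,$$
in agreement with the value $1.25\pm0.05$ measured in Ref. [4]. We have proved neither that scaling form nor the existence of the percolation exponents. The theorem itself needs neither.

## References

[1] L.-H. Tang and H. Leschhorn, Phys. Rev. A **45**, R8309 (1992).

[2] S. V. Buldyrev et al., Phys. Rev. A **45**, R8313 (1992).

[3] K. Sneppen, Phys. Rev. Lett. **69**, 3539 (1992).

[4] H. Leschhorn and L.-H. Tang, *Avalanches and correlations in driven interface depinning*, arXiv:cond-mat/9308023.

[5] Z. Olami, I. Procaccia, and R. Zeitak, Phys. Rev. E **49**, 1232 (1994).

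[6] S. Maslov and M. Paczuski, Phys. Rev. E **50**, R643 (1994).

[7] M. Paczuski, S. Maslov, and P. Bak, Phys. Rev. E **53**, 414 (1996).

[8] J. T. Chayes, L. Chayes, and C. M. Newman, Commun. Math. Phys. **101**, 383 (1985).

[9] B. Bock and M. Damron, arXiv:1904.08893.

[10] O. Hénard, arXiv:2611.21862.

[11] H. Duminil-Copin, V. Tassion, and A. Teixeira, *The box-crossing property for critical two-dimensional oriented percolation*, arXiv:1610.10018.

[12] A. Sakai, arXiv:1709.08291.

[13] R. Durrett, Ann. Probab. **12**, 999 (1984).

[14] N. Dirr, P. W. Dondl, G. R. Grimmett, A. E. Holroyd, and M. Scheutzow, Electron. Commun. Probab. **15**, 14 (2010).

[15] I. Jensen, J. Phys. A **32**, 5233 (1999).
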